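\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\BLP{\mathbb{LP}}
\newcommand\BP{\mathbb P}
\newcommand\BZ{\mathbb Z}
\newcommand\BK{\mathbf K}
\newcommand\bk{\mathbf k}
\newcommand\Bn{\mathbf n}
\newcommand\Bd{\mathbf d}
\newcommand\one{\mathbf 1}
\newcommand\cO{\mathcal O}
\newcommand\cJ{\mathcal J}
\newcommand\fV{\mathfrak V}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

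\title{On the minimal free resolution of the linked projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linked projective space parameterizes the one-dimensional subrepresentations of a linked net. De Le\'on, Esteves and Vital proved that, for an exact finitely generated net, it has the Hilbert polynomial of the small diagonal in a product of projective spaces. They asked whether finer invariants, among them the minimal free resolution, are independent of the net. We settle this for every multigraded Betti number, in every characteristic. We show that all linked projective spaces have a free resolution with the same explicit terms, and that the resulting bound on each Betti number is attained. We then determine exactly which Betti numbers are independent of the net, and exactly which nets have all the Betti numbers of the diagonal. Finally, we show that the polymatroidal tiling of a net does not determine its Betti numbers.
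\end{abstract}

\maketitle

\section{Introduction}

When a family of linear series specializes to a reducible variety, it has many limits, one for each extension of the line bundle. For curves of compact type, Eisenbud and Harris keep one limit for each component \cite{EH}. Esteves, Santos and Vital keep all of them, together with the maps between them, and axiomatize the resulting quiver representations as \emph{linked nets} \cite{ESV1,ESV2}. The limits of the divisors in the family are then parameterized by the \emph{linked projective space} $\BLP(\fV)$ of the net $\fV$, the scheme of its subrepresentations of dimension one.

If a net is the reduction of a configuration of lattices, then $\BLP(\fV)$ is a Mustafin variety \cite{Fal,CHSW,HL}, hence a flat limit of the small diagonal in a product of projective spaces. The axioms do not provide such lattices, so one asks how closely an arbitrary linked projective space resembles the diagonal. Esteves and de Le\'on showed that the two have the same Chow class \cite{EL}. De Le\'on, Esteves and Vital showed that they have the same multivariate Hilbert polynomial \cite[Thm.~4.4]{DEV}, and asked which of the Hilbert series, the $K$-polynomial and the minimal free resolution are independent of the net.

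Here we carry the comparison from Hilbert polynomials to free resolutions, and find exactly where it stops. Let $\fV$ be an exact finitely generated linked net of vector spaces of dimension $r+1\geq2$, with minimum set of generators $H$. Let $A$ be the multihomogeneous coordinate ring of $\BLP(\fV)\subseteq\prod_{v\in H}\BP(V_v)$, and $S$ that of the product. For $\Bn\in\BZ_{\geq0}^H$, we index Betti numbers by their strand $j$:
\[
\beta^j_\Bn(A)\coloneqq\dim\Tor^S_{|\Bn|-j}(A,\bk)_\Bn .
\]
Suppose $\Bn\neq0$ has support $I$ and positive entries $n_1\leq\cdots\leq n_m$. For $\mu\in\{1,\dots,r\}^I$, choose $v_0\in I$ with $\mu_{v_0}$ minimum, and let $\tau_j(\mu)$ count the $j$-element subsets $J\subseteq I-\{v_0\}$ with $r-\mu_{v_0}<\sum_{v\in J}\mu_v\leq r$. Put
\begin{equation}\label{eq:N}
N^j_\Bn\coloneqq\sum_{\mu\in\{1,\dots,r\}^I}\tau_j(\mu)\prod_{v\in I}\binom{r-\mu_v}{n_v-1}.
\end{equation}
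Put also $\cJ(\Bn)\coloneqq\varnothing$ if $n_m>r$, and otherwise
\begin{equation}\label{eq:J}
\cJ(\Bn)\coloneqq\bigl\{j \;\big|\; 1\leq j\leq\min(r,m-1),\ \ n_1+\cdots+n_j+n_m\leq j(r+1)\bigr\}.
\end{equation}

Our main result, Theorem~\ref{thm:main}, says that $A$ and the ring of the diagonal both have free resolutions with terms
\begin{equation}\label{eq:F}
F_0=S,\qquad F_i=\bigoplus_{\Bn\neq0}S(-\Bn)^{N^{|\Bn|-i}_\Bn}\quad(i\geq1),
\end{equation}
and that $N^j_\Bn$ is the maximum of $\beta^j_\Bn(A)$ over all nets. It says further that
\[
\beta^j_\Bn(A)\text{ is independent of the net}
\quad\Longleftrightarrow\quad
j\notin\cJ(\Bn)\ \text{ or }\ \cJ(\Bn)=\{j\},
\]
and that in this case it is the Betti number of the diagonal. The dependence on the net disappears under truncation: the part of $A$ in degrees at least $(1,\dots,1)$ always has a linear resolution, with the same Betti numbers as for the diagonal.

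One may instead fix the net and let the degree vary. Theorem~\ref{thm:classification} states that $\BLP(\fV)$ has all the multigraded Betti numbers of the diagonal if and only if
\[
r=1,\qquad\text{or}\qquad |H|\leq2,\qquad\text{or}\qquad r=2\text{ and $H$ is a triangle.}
\]
Moreover, the tiling of a simplex from which the Hilbert polynomial is computed in \cite{DEV} does not determine the number of equations of a given degree; see Example~\ref{ex:tiling}.

Let us indicate how the proofs go and what they borrow. We use \cite[Thm.~4.4]{DEV} as an input. By an argument of Brion \cite{Bri} and Cartwright and Sturmfels \cite{CS}, it forces $\BLP(\fV)$ to degenerate to a Borel-fixed scheme $Z$, whose ideal was identified by Conca as the generic initial ideal of the diagonal \cite{Con}; see \cite{CDG} for the general theory. This short step already shows that the Hilbert series, and so the $K$-polynomial, is that of the diagonal. Hochster's formula reduces the Betti numbers of $Z$ to the cohomology of threshold complexes, which gives \eqref{eq:N}. Those of $A$ arise from them by consecutive cancellations, as in \cite{Pee}.

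The main work is to show that, whenever two consecutive strands meet a degree $\Bn$, some linked net makes a cancellation between them. We perturb one or two monomials of the ideal of $Z$, and detect the cancellation on the boundary of a simplex in a threshold complex. We then realize the perturbed ideal by lattices built from a vector configuration with one or two vanishing minors. For this we use the determinantal equations familiar from multiview geometry \cite{AST}.

Theorem~\ref{thm:classification} is proved from the axioms of a net. Outside the listed cases, three of its vertices produce a linear syzygy that the diagonal lacks. The analogous question for monomial initial ideals of the ideal of $2$-minors was studied by Conca, Ho\c{s}ten and Thomas \cite{CHT} and by Bisio \cite{Bis}. Our treatment of the triangle is a variant of a specialization in \cite[Sec.~8]{CHT}.

We do not give a formula for the Betti numbers of an individual net in the degrees where they vary. Those of the diagonal itself are given by Lascoux \cite{Las} in characteristic zero, and depend on the characteristic in general \cite{Has}. They are lower bounds whenever $\BLP(\fV)$ is a flat limit of the diagonal, an assumption we never make. We do not know whether they are lower bounds for every net.

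Section~\ref{sec:algebra} contains the commutative algebra and does not mention nets. Section~\ref{sec:nets} reviews linked nets and constructs those needed for sharpness. The two theorems and the example are in Section~\ref{sec:resolution}.

\section{Threshold complexes and Betti numbers}\label{sec:algebra}

Fix an algebraically closed field $\bk$, an integer $r\geq1$ and a finite nonempty set $H$. For $q\in\BZ^H$ and $J\subseteq H$, put $q(J)\coloneqq\sum_{v\in J}q_v$ and $|q|\coloneqq q(H)$. Let $\one_J$ be the indicator vector of $J$, and $e_v\coloneqq\one_{\{v\}}$. Vectors are compared entry by entry.

For each $v\in H$, let $V_v$ be a vector space with coordinates $x_{v,0},\dots,x_{v,r}$. Put $\BP_H\coloneqq\prod_v\BP(V_v)$ and $S\coloneqq\bk[x_{v,i}]$, with $\deg x_{v,i}=e_v$. For a closed subscheme $Y\subseteq\BP_H$, put
\[
I(Y)\coloneqq\bigoplus_{\Bn\geq0}H^0(\BP_H,\mathcal I_Y(\Bn)),\qquad A(Y)\coloneqq S/I(Y).
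\]
Identifying the $V_v$ by their coordinates gives the small diagonal $\Delta_H\subseteq\BP_H$. Its ring has Hilbert function
\[
P(\Bn)\coloneqq\binom{r+|\Bn|}{r}.
\]

For a $\BZ_{\geq0}^H$-graded $S$-module $M$, the number $\beta^j_\Bn(M)$ is the dimension of the $j$-th cohomology $H^j_\Bn(M)$ of the Koszul complex $K^\bullet_\Bn(M)$, where
\[
K^j_\Bn(M)\coloneqq\bigoplus_{p\leq\Bn,\ |p|=j}M_p\otimes\bigotimes_{v\in H}\bigwedge^{n_v-p_v}V_v^* .
\]
We write $\beta^j_\Bn(Y)$ for $\beta^j_\Bn(A(Y))$. For $I\subseteq H$, let $M|_I$ be the sum of the $M_p$ with $\supp p\subseteq I$. Observe that $K^\bullet_\Bn(M)$ depends only on $M|_{\supp\Bn}$.

\subsection{Betti numbers of Borel-fixed schemes}

The \emph{height} of a monomial is the vector in $\{0,\dots,r\}^H$ whose $v$-th entry is the largest $i$ such that $x_{v,i}$ divides it, or $0$ if there is none. For $a\in\{0,\dots,r\}^H$, put
\[
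x^a\coloneqq\prod_{v\in\supp a}x_{v,a_v},\qquad S_a\coloneqq S/(x_{v,i}\mid i>a_v),
\]
and let $\BP^a\cong\prod_v\BP^{a_v}$ be the subvariety of $\BP_H$ with ring $S_a$.

Let $D\subseteq\{0,\dots,r\}^H$ be a nonempty order ideal, and $A_D$ the quotient of $S$ by the $x^a$ with $a\notin D$. It is the ring of the reduced scheme $\bigcup_{a\in D}\BP^a$, and the monomials with height in $D$ form a basis of it. Removing maximal elements of $D$ one at a time gives a filtration of $A_D$ with quotients
\begin{equation}\label{eq:filtration}
S_a(-\one_{\supp a}),\qquad a\in D.
\end{equation}
Put $D_r\coloneqq\{a\geq0\mid |a|\leq r\}$ and $Z\coloneqq\bigcup_{a\in D_r}\BP^a$.

Assume for the next lemma that all entries of $\Bn$ are positive. An \emph{$\Bn$-set} is a subset $W\subseteq H\times\{0,\dots,r\}$ with $n_v$ elements over each $v$. Its \emph{minimum} is the vector $\mu$ with $\mu_v\coloneqq\min\{i\mid(v,i)\in W\}$. We view $W$ as a squarefree degree in the fine grading of $S$, the grading by monomials. For $U\subseteq H\times\{0,\dots,r\}$, let $\omega_U$ be the exterior product of the variables indexed by $U$. Define the simplicial complex
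\[
\Sigma_D(\mu)\coloneqq\Bigl\{J\subseteq H\;\Big|\;\sum_{v\in J}\mu_ve_v\in D\Bigr\},
\]
and let $\chi_J$ be the cochain dual to a face $J$.

\begin{lemma}\label{lem:hochster}
Let $D\supseteq D_r$ be an order ideal. Only $\Bn$-sets occur as fine degrees of $H^j_\Bn(A_D)$. If $W$ is an $\Bn$-set with minimum $\mu$, then
\[
H^j_\Bn(A_D)_W\cong\widetilde H^{j-1}(\Sigma_D(\mu);\bk).
\]
A cocycle of fine degree $W$ of the form $\prod_{v\in J}x_{v,\mu_v}\otimes\omega_U$ corresponds to $\pm\chi_J$.
\end{lemma}

\begin{proof}
The ring $A_D$ is the Stanley--Reisner ring of the complex $\Sigma$ of those sets of variables whose product has height in $D$. By Hochster's formula \cite[Cor.~5.12]{MS}, only squarefree degrees occur. In degree $W$ the Koszul complex is the augmented cochain complex of the induced subcomplex $\Sigma|_W$.

The subcomplex on the vertices $(v,\mu_v)$ is $\Sigma_D(\mu)$. The map $\rho\colon(v,i)\mapsto(v,\mu_v)$ is a simplicial retraction of $\Sigma|_W$ onto it. For each face $\sigma$, the set $\sigma\cup\rho(\sigma)$ has the same height as $\sigma$, so is a face. Hence $\rho$ is homotopic to the identity, and restriction of cochains gives the isomorphism.
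\end{proof}

\begin{prop}\label{prop:Z}
For each $\Bn\neq0$ we have $\beta^j_\Bn(Z)=N^j_\Bn$. This number is nonzero if and only if $j\in\cJ(\Bn)$. The set $\cJ(\Bn)$ consists of consecutive integers.
\end{prop}

\begin{proof}
We may assume that $H=\supp\Bn=\{1,\dots,m\}$ and $n_1\leq\cdots\leq n_m$. There are $\prod_v\binom{r-\mu_v}{n_v-1}$ $\Bn$-sets with minimum $\mu$, and $\Sigma_{D_r}(\mu)$ is the threshold complex $\{J\mid\mu(J)\leq r\}$. Let $v_0$ minimize $\mu$. The star of $v_0$ is a cone. The faces outside it are the $J\not\ni v_0$ with $r-\mu_{v_0}<\mu(J)\leq r$. All of them are maximal, and there are none if $\mu_{v_0}=0$. So the cochain complex relative to the star has zero differential, and Lemma~\ref{lem:hochster} gives \eqref{eq:N}.

Put $c_v\coloneqq r+1-n_v$, so that $c_1\geq\cdots\geq c_m$. Then $N^j_\Bn\neq0$ if and only if $\tau_j(\mu)\neq0$ for some $\mu$ with $\one_H\leq\mu\leq c$. This is impossible if $n_m>r$, so assume $c_m\geq1$. The last inequality in \eqref{eq:J} reads
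\begin{equation}\label{eq:caps}
c_1+\cdots+c_j+c_m\geq r+1,
\end{equation}
which shows that $\cJ(\Bn)$ consists of consecutive integers.

If $J$ is counted by $\tau_j(\mu)$, then $1\leq j\leq\min(r,m-1)$. Also \eqref{eq:caps} holds, because $\mu(J)+\mu_{v_0}\geq r+1$ and $\mu_{v_0}\leq c_m$. Conversely, let $j\in\cJ(\Bn)$. Start with the vector $c$ on $\{1,\dots,j,m\}$, and lower entries by one at a time, never below $1$, until the sum is $r+1$. Lower the $m$-th entry for as long as possible before the others. Since $j+1\leq r+1$, we reach a vector $b$ with
\begin{equation}\label{eq:b}
\supp b=\{1,\dots,j,m\},\qquad |b|=r+1,\qquad b_m\leq b_v\leq c_v\ \text{ for }v\in\supp b.
\end{equation}
Let $\mu$ equal $b$ on $\supp b$ and $b_m$ elsewhere. Then $\mu\leq c$, and $\{1,\dots,j\}$ is counted by $\tau_j(\mu)$.
\end{proof}

\subsection{Schemes with the Hilbert polynomial of the diagonal}

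The first half of the next proof is the argument of \cite[Thm.~2.1]{CS}, run in Grothendieck's Hilbert scheme. Write $M_{\geq\Bd}\coloneqq\bigoplus_{p\geq\Bd}M_p$.

\begin{prop}\label{prop:semicontinuity}
Let $Y\subseteq\BP_H$ be a closed subscheme with Hilbert polynomial $P$.
\begin{enumerate}
\item For each $\Bn\geq0$, the space $A(Y)_\Bn$ equals $H^0(Y,\cO_Y(\Bn))$ and has dimension $P(\Bn)$.
\item For each $\Bn\neq0$ there are integers $\delta^j_\Bn\geq0$ with $\beta^j_\Bn(Y)=N^j_\Bn-\delta^{j-1}_\Bn-\delta^j_\Bn$ for all $j$.
\item If $\Bd\geq0$ has at most one zero entry, then $\beta^j_\Bn(A(Y)_{\geq\Bd})=0$ for $j\neq|\Bd|$, and
\begin{equation}\label{eq:truncation}
\beta^{|\Bd|}_\Bn(A(Y)_{\geq\Bd})=\sum_{\Bd\leq p\leq\Bn}(-1)^{|p|-|\Bd|}\binom{r+|p|}{r}\prod_{v\in H}\binom{r+1}{n_v-p_v}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $\Bn\geq0$, the sheaf $\cO_{\BP^a}(\Bn-\one_{\supp a})$ has no higher cohomology, and its sections form the part of degree $\Bn$ of \eqref{eq:filtration}. So $\cO_Z(\Bn)$ has no higher cohomology and its space of sections is $A(Z)_\Bn$, of dimension
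\[
\sum_{|a|\leq r}\prod_v\binom{n_v+a_v-1}{a_v}=P(\Bn).
\]
In particular, $H^i(\mathcal I_Z(\Bn))=0$ for $i>0$.

Let $\mathcal H$ be the Hilbert scheme of subschemes of $\BP_H$ with Hilbert polynomial $P$. It is projective. Let $G\subseteq\prod_v\mathrm{GL}(V_v)$ be the Borel subgroup preserving all the $\BP^a$. If $Y_0\in\mathcal H$ is fixed by $G$, its irreducible components are of the form $\BP^a$. The top-degree part of $P$ is $\sum_{|a|=r}\prod_vn_v^{a_v}/a_v!$, so every $\BP^a$ with $|a|=r$ occurs. Thus $Z\subseteq Y_0$, and equality holds because the Hilbert polynomials agree. By Borel's fixed point theorem, $Z$ lies in the closure of every $G$-orbit. Hence the only $G$-stable open neighborhood of $Z$ is $\mathcal H$.

It follows that $H^i(\mathcal I_Y(\Bn))=0$ for all $Y\in\mathcal H$, $i>0$ and $\Bn\geq0$. This gives (1). By base change, the $A(Y)_\Bn$ are the fibers of a vector bundle on $\mathcal H$, and the $K^\bullet_\Bn(A(Y))$ those of a complex of vector bundles. By the same neighborhood argument, the rank of $K^j_\Bn\to K^{j+1}_\Bn$ at $Y$ is at least its rank at $Z$. Calling the difference $\delta^j_\Bn$, we get (2).

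Likewise, it suffices to prove the vanishing in (3) for $Z$. Choose $u$ such that $d_v\geq1$ for all $v\neq u$, and filter $A(Z)$ by the entries of the height outside $u$. Each quotient is a tensor product over $v\in H$ of shifted polynomial rings in some of the variables $x_{v,i}$. Each factor is generated in degree $0$ or $1$, and that of $u$ in degree $0$. Truncating the $v$-th factor at $d_v$ gives a power of its maximal ideal, generated in degree $d_v$, which has a linear resolution. So the truncated quotients have Koszul cohomology only for $j=|\Bd|$, and then so does $A(Z)_{\geq\Bd}$. Formula~\eqref{eq:truncation} follows by taking Euler characteristics.
\end{proof}

\subsection{Cancellations}

Call $B\subseteq\{0,\dots,r\}^H$ \emph{sparse} if it has at most two elements, each $b\in B$ has $|b|=r+1$, and $\sum_v\min(b_v,b'_v)\leq r-1$ for distinct $b,b'\in B$. If $r=1$ we require $B=\varnothing$. Then $D_r\cup B$ is an order ideal; put $A^B\coloneqq A_{D_r\cup B}$. For $b\in B$ and $u\in\supp b$, put $x^{b,u}\coloneqq x^bx_{u,b_u-1}/x_{u,b_u}$. A \emph{perturbation} is a family $f=(f_b)_{b\in B}$ with
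\[
f_b=\sum_{u\in\supp b}\alpha_{b,u}\,x^{b,u},\qquad\alpha_{b,u}\in\bk^*.
\]

\begin{lemma}\label{lem:sequence}
Let $B$ be sparse. For each $b\in B$, let $g_b$ be a nonzero linear combination of $x^b$ and the $x^{b,u}$. Then multiplication by the $g_b$ gives an exact sequence
\[
0\longrightarrow\bigoplus_{b\in B}S_b(-\one_{\supp b})\longrightarrow A^B\longrightarrow A^B/(g)\longrightarrow0,
\]
and $A^B/(g)$ has Hilbert function $P$.
\end{lemma}

\begin{proof}
Let $i>b_v$, and let $a$ be the height of $x_{v,i}x^b$ or of $x_{v,i}x^{b,u}$. Then $|a|\geq r+1$, $a\neq b$ and $\sum_w\min(a_w,b_w)\geq r$. So $a\notin D_r\cup B$, and the first map is well defined. The quotient map from $A^B$ to the domain $S_b$ does not kill $g_b$. By sparseness it kills $g_{b'}$ for $b'\neq b$. So the first map is injective. The Hilbert function of $A^B/(g)$ is therefore independent of $g$, and for $g_b=x^b$ this ring is $A(Z)$.
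\end{proof}

\begin{prop}\label{prop:cancellation}
Suppose that $\supp\Bn=H$ and that $j-1,j\in\cJ(\Bn)$. Then there is a sparse set $B$ such that, for every perturbation $f$,
\[
\beta^{j-1}_\Bn(A^B/(f))<N^{j-1}_\Bn\qquad\text{and}\qquad\beta^{j}_\Bn(A^B/(f))<N^{j}_\Bn .
\]
\end{prop}

\begin{proof}
Keep the notation of the proof of Proposition~\ref{prop:Z}. We have $2\leq j\leq\min(r,m-1)$. Let $b$ be the vector \eqref{eq:b} for $j-1$. Put $J\coloneqq\supp b$ and $\gamma\coloneqq b_m$. Then $|J|=j$, and $\gamma\leq c_v$ for all $v\in H$. So there is an $\Bn$-set $W$ whose minimum $\mu$ equals $b$ on $J$ and $\gamma$ elsewhere. Fix $w\in H-J$ and put $\widehat J\coloneqq J\cup\{w\}$. We choose $B$ as follows.
\begin{enumerate}
\item[(a)] If $b$ is not constant on $J$, pick $u\in J$ with $b_u>\gamma$, and put $B\coloneqq\{b\}$.
\item[(b)] If $b=\gamma\one_J$, pick any $u\in J$, and put $J'\coloneqq\widehat J-\{u\}$, $b'\coloneqq\gamma\one_{J'}$ and $B\coloneqq\{b,b'\}$. Since $j\gamma=r+1>j$, we have $\gamma\geq2$, so $B$ is sparse.
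\end{enumerate}
Write $\Sigma(\nu)$ for $\Sigma_{D_r\cup B}(\nu)$.

For $a\in B$, the Koszul cohomology of $S_a(-\one_{\supp a})$ lies in position $j$. It has as a basis the $\omega_U$ with $U\subseteq\{(v,i)\mid i>a_v\}$. For $g$ as in Lemma~\ref{lem:sequence}, consider
\[
\theta_g\colon\bigoplus_{a\in B}H^j_\Bn\bigl(S_a(-\one_{\supp a})\bigr)\longrightarrow H^j_\Bn(A^B),\qquad\omega_U\longmapsto[g_a\otimes\omega_U].
\]
The long exact sequence gives
\[
\beta^{j-1}_\Bn(A^B/(g))=\beta^{j-1}_\Bn(A^B)+\dim\ker\theta_g,\qquad
\beta^{j}_\Bn(A^B/(g))=\beta^{j}_\Bn(A^B)-\rk\theta_g .
\]
Let $\theta_0$ be the map for $g_a=x^a$, when $A^B/(g)=A(Z)$. We must show that $\rk\theta_f>\rk\theta_0$.

Coarsen the fine grading by giving $x_{v,a_v-1}$ the degree of $x_{v,a_v}$, for all $a\in B$ and $v\in\supp a$. At most one pair of variables is affected for each $v$. Both $\theta_f$ and $\theta_0$ preserve this coarse grading, once the generator of the $a$-th summand is given the degree of $x^a$. The substitution $x_{v,a_v-1}\mapsto x_{v,a_v-1}+\lambda_vx_{v,a_v}$ induces coarsely graded automorphisms of $A^B$ and of the $S_a$ for $a\in B$. It takes $f_a$ to $f_a+(\sum_v\alpha_{a,v}\lambda_v)x^a$. Take $\lambda=\lambda'/\varepsilon$ with $\lambda'$ general, and rescale. We find constants $\kappa_a$ such that, for every $\varepsilon\neq0$, the map $\theta_f$ has in each coarse degree the rank of $\theta_g$ with $g_a=x^a+\varepsilon\kappa_af_a$. Letting $\varepsilon\to0$ shows that $\rk\theta_f\geq\rk\theta_0$ in each coarse degree. It remains to prove strict inequality in the coarse degree of $W$.

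For $v\in\widehat J$, let $W^v$ be obtained from $W$ by replacing $(v,\mu_v)$ with $(v,\mu_v-1)$. Define $W^{uw}$ by making this change at both $u$ and $w$. We use Lemma~\ref{lem:hochster} and the following remark. If $\Sigma(\nu)$ contains all the $j$-element subsets of $\widehat J$, then the cochain dual to any one of them is not a coboundary, because it is nonzero on the cycle $\partial\widehat J$.

\emph{Case} (a). In the coarse degree of $W$, the source is spanned by $\omega_U$, where $U\coloneqq W-\{(v,b_v)\mid v\in J\}$. In $\Sigma(\mu)$, the only face properly containing $J-\{m\}$ is $J$. Indeed, adding a vertex outside $J$ gives a vector of sum $r+1$ different from $b$. Thus $\chi_J$ is a coboundary, and $\theta_0(\omega_U)=0$.

The component of $\theta_f(\omega_U)$ in fine degree $W^u$ is the class of $\pm\alpha_{b,u}\chi_J$ on $\Sigma(\mu-e_u)$. On $\widehat J$, the entries of $\mu-e_u$ are at least $\gamma$ and add up to $r+\gamma$. So all $j$-element subsets of $\widehat J$ are faces, and $\theta_f(\omega_U)\neq0$.

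\emph{Case} (b). Put $U_0\coloneqq W-\{(v,\gamma)\mid v\in\widehat J\}$. In the coarse degree of $W$, the source has dimension $4$. The summand of $b$ contributes the elements $\epsilon_1$ and $\epsilon_3$ obtained by adding to $U_0$ the pair $(w,\gamma)$ and the pair $(w,\gamma-1)$, respectively. The summand of $b'$ contributes the elements $\epsilon_2$ and $\epsilon_4$ obtained by adding $(u,\gamma)$ and $(u,\gamma-1)$.

The only $j$-element faces of $\Sigma(\mu)$ are $J$ and $J'$. For $v\in J\cap J'$, the set $J-\{v\}$ is not contained in $J'$, and $J'-\{v\}$ is not contained in $J$. So $\chi_J$ and $\chi_{J'}$ are coboundaries. Thus $\theta_0$ kills $\epsilon_1$ and $\epsilon_2$, and has rank at most $2$ in this degree.

Among the fine degrees $W^u$, $W^w$ and $W^{uw}$, the class $\theta_f(\epsilon_1)$ can have a component only in the first, $\theta_f(\epsilon_2)$ only in the second, and $\theta_f(\epsilon_3)$ only in the third. These components are represented by nonzero multiples of $\chi_J$, $\chi_{J'}$ and $\chi_J$, on the complexes
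\[
\Sigma(\mu-e_u),\qquad\Sigma(\mu-e_w),\qquad\Sigma(\mu-e_u-e_w).
\]
Each of these contains all the $j$-element subsets of $\widehat J$. Indeed, a subset containing a lowered vertex has sum at most $r$. The only other subsets are $J'$ in the first complex and $J$ in the second, and they give the vectors $b',b\in B$. So the three components are nonzero, and $\theta_f$ has rank at least $3$ in this degree.
\end{proof}

\section{Linked nets and Mustafin varieties}\label{sec:nets}

\subsection{Linked nets}

We follow \cite{ESV1,ESV2,EL}. Suppose the arrows of a quiver are divided into $n+1$ types. A path is \emph{admissible} if it omits some type, and \emph{simple} if it repeats none. The quiver is a \emph{$\BZ^n$-quiver} if three conditions hold: each vertex is the tail of exactly one arrow of each type; there is an admissible path from any vertex to any other; and two paths with the same start have the same end exactly when their vectors of type counts differ by a multiple of $(1,\dots,1)$.

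Distinct vertices $u,v$ are \emph{neighbors} if a simple path leads from $u$ to $v$. We then write $v=I\cdot u$, where $I$ is the set of types in the path. A \emph{polygon} is a nonempty set of pairwise neighbors, and a \emph{triangle} is a polygon with three vertices. A polygon with $p\geq2$ vertices can be \emph{oriented}, that is, cyclically ordered so that $v_{i+1}=I_i\cdot v_i$ for a partition $I_1,\dots,I_p$ of the set of types.

A representation $\fV=(V_v,\varphi_\gamma)$ of a $\BZ^n$-quiver is a \emph{linked net} if:
\begin{enumerate}
\item[(N1)] the map along any path is a scalar multiple of the map along any admissible path with the same ends;
\item[(N2)] the map along a simple path containing all types is zero;
\item[(N3)] the maps along two admissible paths with the same start and no common type have kernels meeting in $0$.
\end{enumerate}
Write $\varphi^u_v$ for the map along an admissible path from $u$ to $v$; it is unique up to a nonzero scalar. The linked net is \emph{exact} if $\im\varphi^u_v=\ker\varphi^v_u$ for all neighbors $u,v$. A set $H$ of vertices \emph{generates} it if for each vertex $v$ there is $u\in H$ with $\varphi^u_v$ surjective.

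From now on, \emph{net} means an exact finitely generated linked net of $\bk$-vector spaces of dimension $r+1$, and $H$ is its minimum set of generators. Minimality and exactness give, for distinct $u,v\in H$:
\begin{equation}\label{eq:minimal}
\varphi^u_v\text{ is not surjective, and it is nonzero if $u$ and $v$ are neighbors.}
\end{equation}
The scheme $\BLP(\fV)\subseteq\BP_H$ parameterizes the subrepresentations by lines $L_v\subseteq V_v$. We quote the following facts about it.

\begin{thm}\label{thm:known}
Let $\fV$ be a net and $X\coloneqq\BLP(\fV)$.
\begin{enumerate}
\item \textup{(\cite[Prop.~6.3, Thm.~6.4]{ESV2}; see \cite[Thm.~3.3 and Sec.~4]{DEV}.)} The scheme $X$ is reduced. Its irreducible components are the closures $X_v$, for $v\in H$, of the images of the rational maps $(\varphi^v_u)_{u\in H}\colon\BP(V_v)\dashrightarrow\BP_H$. Distinct components $X_u$ and $X_v$ meet only if $u$ and $v$ are neighbors.
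\item \textup{(\cite[Thm.~4.4]{DEV}.)} The Hilbert polynomial of $X$ is $P$.
\end{enumerate}
\end{thm}

\subsection{Nets associated to lattices}

Put $R\coloneqq\bk[[t]]$ and $\BK\coloneqq\bk((t))$. Let $\Gamma=(\Lambda_v)_{v\in I}$ be a finite family of lattices in $\BK^{r+1}$. Let $\mathcal A(\Gamma)$ be the $R$-subalgebra of $\Sym((\BK^{r+1})^*)[y_v\mid v\in I]$ generated by the modules $\Lambda_v^*y_v$, and put $A(\Gamma)\coloneqq\mathcal A(\Gamma)/(t)$. These rings define the Mustafin scheme of $\Gamma$ and its special fiber \cite{CHSW}. The module $\mathcal A(\Gamma)_\Bn$ is a lattice in the space of forms of degree $|\Bn|$, so $A(\Gamma)$ has Hilbert function $P$. For $I'\subseteq I$, the ring $A(\Gamma)|_{I'}$ is that of the subfamily indexed by $I'$.

We call $\Gamma$ \emph{convex} if its lattices are pairwise nonhomothetic and each $\Lambda_u\cap t^c\Lambda_v$ is homothetic to one of them. Every finite family of pairwise nonhomothetic lattices lies in a finite convex one, its convex hull \cite{Fal}. The next lemma restates for nets the moduli description of Mustafin varieties due to Faltings \cite{Fal} and Hahn and Li \cite{HL}.

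\begin{lemma}\label{lem:lattices}
Let $\Gamma=(\Lambda_0,\dots,\Lambda_n)$ be convex, with $n\geq1$.
\begin{enumerate}
\item There is a net $\fV$ with $H$ in bijection with $\{0,\dots,n\}$ and $A(\BLP(\fV))=A(\Gamma)$. For $u,v\in H$, we have $V_v=\Lambda_v/t\Lambda_v$, and $\varphi^u_v$ is induced by the least power of $t$ that takes $\Lambda_u$ into $\Lambda_v$.
\item The family $\Gamma$ lies in a convex family with exactly one more lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the $\BZ^n$-quiver with vertex set $\BZ^{n+1}/\BZ\one$ and arrows $a\to a+e_i$ of type $i$. Put $M_a\coloneqq\bigcap_it^{-a_i}\Lambda_i$ and $V_a\coloneqq M_a/tM_a$, and identify $V_{a+\one}$ with $V_a$ by multiplication by $t$. The inclusions $M_a\subseteq M_{a+e_i}$ define a representation. We have $M_a\cap M_{a'}=M_{\min(a,a')}$. So the map along a path from $a$ whose set of types is $I$ has kernel $M_{a-\one+\one_I}/tM_a$. This gives (N1), (N2), (N3) and exactness.

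By convexity, each $M_a$ is homothetic to some $\Lambda_i$. Each $\Lambda_i$ occurs: take $a_i=0$ and the other entries large. If $M=M_a$, there is a least vector $a(M)$ with $M\subseteq M_{a(M)}$. It satisfies $a(M)\leq a$ and $M_{a(M)}=M$. So the $n+1$ vertices $a(\Lambda_i)$ generate. By Nakayama's lemma and the minimality of $a(\Lambda_i)$, none of them receives a surjection from another vertex. Hence they form $H$. The description of $\varphi^u_v$ holds because $t^c\Lambda_u\subseteq\Lambda_v$ if and only if $a(t^c\Lambda_u)\leq a(\Lambda_v)$.

On the Mustafin scheme, the inclusions among the $M_a$ respect the tautological line subbundles, since they do so on the generic fiber. So the special fiber is a closed subscheme of $\BLP(\fV)$. Both have Hilbert polynomial $P$, so they are equal. Then $A(\Gamma)$ surjects onto $A(\BLP(\fV))$, and the two rings have the same Hilbert function by Proposition~\ref{prop:semicontinuity}(1).

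(2) Consider the lattices $M\not\supseteq\Lambda_0$ homothetic to members of $\Gamma$. The images of the $M\cap\Lambda_0$ in $\Lambda_0/t\Lambda_0$ form a finite set of proper subspaces. Choose $s\in\Lambda_0$ with residue outside all of them, and put $\Lambda\coloneqq t\Lambda_0+Rs$. Then $\Lambda\cap M=t\Lambda_0\cap M$ for these $M$, whereas $\Lambda\cap M=\Lambda$ if $M\supseteq\Lambda_0$. Also $\Lambda\not\supseteq\Lambda_0$, so the choice of $s$ shows that $\Lambda$ is not homothetic to a member of $\Gamma$.
\end{proof}

\subsection{Realizing the perturbations}

\begin{prop}\label{prop:realization}
Let $I$ be a finite nonempty set and $B\subseteq\{0,\dots,r\}^I$ a sparse set. Then there are a perturbation $f$ and a family $\Gamma=(\Lambda_v)_{v\in I}$ of pairwise nonhomothetic lattices such that $A(\Gamma)\cong A^B/(f)$.
\end{prop}

\begin{proof}
For $p\in\{0,\dots,r\}^I$, put $C_p\coloneqq\{(v,i)\mid i<p_v\}$. Take a matrix with $r+1$ columns and rows $\ell_{v,i}$ indexed by $I\times\{0,\dots,r\}$, as follows. Assign a different column to each $b\in B$, put zeros in the rows $C_b$ of that column, and let all other entries be general.

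We claim that the only vanishing maximal minors are those on the rows $C_b$, for $b\in B$. Indeed, any other set of $r+1$ rows has a row outside $C_b$ for each $b\in B$. If $B=\{b,b'\}$, it also has two rows outside $C_b\cap C_{b'}$, by sparseness. So some term of its determinant avoids all the zeros.

In particular, $\ell_{v,0},\dots,\ell_{v,r}$ is a basis of linear forms on $\bk^{r+1}$ for each $v$. Let $\Lambda_v^*$ be the lattice with basis $t^i\ell_{v,i}$, and map $S$ onto $A(\Gamma)$ by $x_{v,i}\mapsto t^i\ell_{v,i}y_v$. Give $x_{v,i}$ weight $i$. If a multihomogeneous polynomial vanishes under $x_{v,i}\mapsto\ell_{v,i}$, then its part of highest weight vanishes in $A(\Gamma)$.

Let $a\in\{0,\dots,r\}^I$ and $0\leq p\leq a$, with $|p|=r+1$. Form a square matrix with rows indexed by $C_p\cup\{(v,a_v)\mid v\in\supp p\}$. Its first $r+1$ columns are given by the $\ell_{v,i}$. It has one more column for each $v\in\supp p$, with entry $x_{v,i}$ in each row $(v,i)$ and zeros elsewhere. Under $x_{v,i}\mapsto\ell_{v,i}$, the sum of the added columns becomes a combination of the first ones. So the determinant $G_{a,p}$ vanishes under this substitution. The coefficient of $\prod_{v\in\supp p}x_{v,i_v}$ in $G_{a,p}$ is, up to sign, the maximal minor on the rows other than the $(v,i_v)$.

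Suppose $a\notin D_r\cup B$. We can choose $p\notin B$. Indeed, if a first choice is $b\in B$, then $a_v>b_v$ for some $v$, and we take $p=b+e_v-e_u$ with $u\in\supp b-\{v\}$. Then the part of highest weight of $G_{a,p}$ is a nonzero multiple of $\prod_{v\in\supp p}x_{v,a_v}$, which divides $x^a$. So $x^a=0$ in $A(\Gamma)$.

Suppose $a=p=b\in B$. Then the coefficient of $x^b$ in $G_{b,b}$ is zero, whereas those of the $x^{b,u}$ are not, by the claim. So the parts $f_b$ of highest weight form a perturbation $f$. Hence $A^B/(f)$ surjects onto $A(\Gamma)$. By Lemma~\ref{lem:sequence}, the surjection is an isomorphism.

Finally, let $u\neq v$. Then $re_u+re_v\notin D_r\cup B$, so $x_{u,r}x_{v,r}=0$ in $A(\Gamma)$. If $\Lambda_u$ and $\Lambda_v$ were homothetic, then $A(\Gamma)|_{\{u,v\}}$ would be the ring of the graph of an isomorphism, which is a domain. So they are not.
\end{proof}

\section{Minimal free resolution of a linked projective space}\label{sec:resolution}

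\subsection{Betti numbers that are independent of the net}

To compare different nets, we fix a finite set $I$ and consider nets together with an injection $I\hookrightarrow H$. Vectors in $\BZ^I$ are extended by zero.

\begin{thm}\label{thm:main}
Let $\fV$ be a net of dimension $r+1$, and $X\coloneqq\BLP(\fV)$.
\begin{enumerate}
\item Both $A(X)$ and $A(\Delta_H)$ have graded free resolutions with the terms \eqref{eq:F}. In particular, they have the same Hilbert series, and $\beta^j_\Bn(X)\leq N^j_\Bn$ for all $\Bn\neq0$ and all $j$.
\item Let $\Bn\neq0$. If $j\notin\cJ(\Bn)$ or $\cJ(\Bn)=\{j\}$, then $\beta^j_\Bn(X)=\beta^j_\Bn(\Delta_H)=N^j_\Bn$.
\item If $\Bd\geq0$ has at most one zero entry, then $A(X)_{\geq\Bd}$ and $A(\Delta_H)_{\geq\Bd}$ have linear minimal free resolutions with the same Betti numbers, given by \eqref{eq:truncation}.
\end{enumerate}
Statements \textup{(1)} and \textup{(2)} are optimal. More precisely, let $I$ be a finite nonempty set and $h$ any sufficiently large integer.
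\begin{enumerate}
\item[(4)] There is a net with $I\subseteq H$ and $|H|=h$ such that $\beta^j_\Bn(X)=N^j_\Bn$ for all $j$ and all $\Bn\neq0$ supported in $I$.
\item[(5)] If $\supp\Bn=I$, $j\in\cJ(\Bn)$ and $\cJ(\Bn)\neq\{j\}$, then there is a net with $I\subseteq H$ and $|H|=h$ such that $\beta^j_\Bn(\Delta_H)\leq\beta^j_\Bn(X)<N^j_\Bn$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:known}(2), Proposition~\ref{prop:semicontinuity} applies to $X$, as it does to $\Delta_H$. This gives (3). For (1), add to the minimal free resolution $\delta^j_\Bn$ copies of the trivial complex $S(-\Bn)\to S(-\Bn)$, in homological degrees $|\Bn|-j$ and $|\Bn|-j-1$, for all $j$ and $\Bn$. For (2), note that $\delta^i_\Bn\leq\min(N^i_\Bn,N^{i+1}_\Bn)$ for all $i$. So $\delta^{j-1}_\Bn=\delta^j_\Bn=0$ by Proposition~\ref{prop:Z}.

Let $B\subseteq\{0,\dots,r\}^I$ be sparse, and take $\Gamma$ and $f$ from Proposition~\ref{prop:realization}. Pass to the convex hull of $\Gamma$, and enlarge it to a convex family of $h$ lattices by Lemma~\ref{lem:lattices}(2). Lemma~\ref{lem:lattices}(1) gives a net with $|H|=h$ and
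\[
A(X)|_I\cong A^B/(f).
\]
For $B=\varnothing$, Proposition~\ref{prop:Z} gives (4). In (5), either $j-1$ or $j+1$ lies in $\cJ(\Bn)$. Take the set $B$ given by Proposition~\ref{prop:cancellation} for that pair of consecutive strands. Then $\beta^j_\Bn(X)<N^j_\Bn$. The other inequality is semicontinuity for the flat $R$-algebra $\mathcal A(\Gamma)$, whose generic fiber is the ring of the diagonal over $\BK$.
\end{proof}

As a scheme, $\BLP(\fV)$ is cut out by bilinear equations. Its ideal may need many more.

\begin{cor}
The ideal of $\BLP(\fV)$ is generated by multilinear forms of degree at most $r+1$. It has $\binom{r+1}{2}$ minimal generators of degree $e_u+e_v$ for each pair of distinct $u,v\in H$. For $3\leq|I|\leq r+1$, the number of minimal generators of degree $\one_I$ depends on the net, and is positive for some nets.
\end{cor}

\begin{proof}
Generators correspond to $j=|\Bn|-1$. By \eqref{eq:J}, this $j$ lies in $\cJ(\Bn)$ if and only if $\Bn=\one_I$ with $2\leq|I|\leq r+1$, and then $\cJ(\Bn)=\{1,\dots,|I|-1\}$. For $|I|=2$ the number of generators is $(r+1)^2-\binom{r+2}{2}$.
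\end{proof}

\subsection{Nets with the Betti numbers of the diagonal}

The following lemma is the source of extra syzygies. Its cocycle is of the kind used by Green and Lazarsfeld \cite[Appendix]{Gre}.

\begin{lemma}\label{lem:extra}
Let $\fV$ be a net, $X\coloneqq\BLP(\fV)$, and $u,v,w\in H$ distinct. Let $\alpha\colon V_u\to V_v$ and $\psi\colon V_v\to V_w$ be linear maps with $\alpha(L_u)\subseteq L_v$ and $\psi(L_v)\subseteq L_w$ at every point of $X$. If $\psi\alpha\neq0$ and $\dim\ker\alpha\geq2$, then there is $\Bn$ with $\beta^1_\Bn(X)\neq0$ and $\beta^1_\Bn(\Delta_H)=0$.
\end{lemma}

\begin{proof}
Put $E\coloneqq(\ker\psi\alpha)^\perp\subseteq V_u^*$ and $E'\coloneqq(\im\alpha)^\perp\oplus(\im\psi\alpha)^\perp\subseteq V_v^*\oplus V_w^*$. Both are nonzero. At a point of $X$, either $L_u\subseteq\ker\psi\alpha$, or $L_v=\alpha(L_u)$ and $L_w=\psi\alpha(L_u)$. As $X$ is reduced, $EE'\subseteq I(X)$.

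Let $\omega$ and $\omega'$ span the top exterior powers of $E$ and $E'$, and let $\Bn$ be the degree of $\omega\wedge\omega'$. Then $|\Bn|=r+1+\dim\ker\alpha\geq r+3$. Let $\partial$ be the Koszul differential, and put $\zeta\coloneqq\partial\omega\wedge\omega'\in K^1_\Bn$. Then $\partial\zeta=\pm\partial\omega\wedge\partial\omega'$ is zero over $A(X)$ but not over $S$. The terms $K^0_\Bn$ and $K^1_\Bn$ are the same over both rings, so $\zeta$ is not a coboundary. Thus $\beta^1_\Bn(X)\neq0$.

The ring $A(\Delta_H)|_{\{u,v,w\}}$ is that of the $(r+1)\times3$ matrices of rank at most $1$. Graded by rows instead of columns, it is the ring of the diagonal $\BP^2\subseteq(\BP^2)^{r+1}$. The bundle $\Omega^i_{\BP^2}(i)$ is resolved by the Koszul complex
\[
\textstyle\bigwedge^i\bk^3\otimes\cO\to\bigwedge^{i-1}\bk^3\otimes\cO(1)\to\cdots\to\cO(i).
\]
Tensoring these resolutions shows that the first strand in row degree $a\in\BZ_{\geq0}^{r+1}$ is $H^1(\BP^2,\bigotimes_i\Omega^{a_i}(a_i))$. If $|a|\geq r+3$, this bundle is zero or equals $\Omega^1(1)^{\otimes s}(-q)$ with $q\geq2$. By Serre duality, we need $H^1(\mathcal Q^{\otimes s}(q-3))=0$, where $\mathcal Q\coloneqq\Omega^1(1)^*$. The Euler sequence $0\to\cO(-1)\to\cO^3\to\mathcal Q\to0$ shows, by induction on $s$, that $H^i(\mathcal Q^{\otimes s}(p))=0$ for all $i>0$ and $p\geq-i$. Hence $\beta^1_\Bn(\Delta_H)=0$.
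\end{proof}

\begin{thm}\label{thm:classification}
Let $\fV$ be a net of dimension $r+1$. Then $\BLP(\fV)$ and $\Delta_H$ have the same multigraded Betti numbers if and only if $r=1$, or $|H|\leq2$, or $r=2$ and $H$ is a triangle.
\end{thm}

\begin{proof}
Put $X\coloneqq\BLP(\fV)$. If $r=1$ or $|H|\leq2$, then each $\cJ(\Bn)$ has at most one element, and Theorem~\ref{thm:main}(2) applies.

For an oriented triangle $v_1,v_2,v_3$ in $H$, put $\varphi_i\coloneqq\varphi^{v_i}_{v_{i+1}}$, with indices modulo $3$. By \eqref{eq:minimal} and (N2),
\begin{equation}\label{eq:triangle}
\varphi_{i+1}\varphi_i\neq0\qquad\text{and}\qquad\varphi_{i+2}\varphi_{i+1}\varphi_i=0 .
\end{equation}

Suppose that $r=2$ and $H$ is a triangle. Choose $s_i\in V_{v_i}$ with $\varphi_{i+1}\varphi_i(s_i)\neq0$. By \eqref{eq:triangle}, the vectors $s_i$, $\varphi_{i-1}(s_{i-1})$ and $\varphi_{i-1}\varphi_{i-2}(s_{i-2})$ are independent, so they form a basis of $V_{v_i}$. In the corresponding coordinates, $\varphi_i(x_i,y_i,z_i)=(0,x_i,y_i)$. So $I(X)$ contains
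\[
x_ix_{i+1},\qquad y_ix_{i+1},\qquad y_iy_{i+1}-x_iz_{i+1}\qquad(i=1,2,3).
\]
Hence $A(X)/(z_1,z_2,z_3)$ is a quotient of the Stanley--Reisner ring of a hexagon. That ring is Gorenstein, with Hilbert series $(1+4q+q^2)/(1-q)^2$. On the other hand, $A(X)$ has Hilbert series $(1+4q+q^2)/(1-q)^5$. It is Cohen--Macaulay, as is every quotient of $S$ with Hilbert function $P$ \cite[Cor.~2.6]{CS}. So $z_1,z_2,z_3$ is a regular sequence, the quotient is the ring of the hexagon, and $A(X)$ is Gorenstein.

The ring $A(\Delta_H)$ of the $3\times3$ matrices of rank at most $1$ is Gorenstein as well. Both minimal resolutions are therefore self-dual, of length $4$, and end in total degree $6$. Duality exchanges strands $0$ and $2$. So for $|\Bn|\notin\{0,6\}$ only the first strand occurs, and it is determined by the Hilbert function. For $|\Bn|=6$ we have $\cJ(\Bn)\subseteq\{2\}$, and Theorem~\ref{thm:main}(2) applies. Thus the Betti numbers agree.

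For the converse, assume that $r\geq2$ and $|H|\geq3$, and that we are not in the case just treated. We find maps as in Lemma~\ref{lem:extra}.

Suppose first that $H$ is a polygon. By \eqref{eq:triangle}, it is enough to find an oriented triangle in $H$ with $\dim\ker\varphi_i\geq2$ for some $i$. If $|H|=3$, then $r\geq3$, and $\varphi_3\varphi_2\varphi_1=0$ gives $\sum_i\dim\ker\varphi_i\geq4$. If $|H|\geq4$, take an oriented polygon $v_1,\dots,v_4$ in $H$. Since $\varphi^{v_3}_{v_1}\varphi^{v_1}_{v_3}=0$, one of the two factors has kernel of dimension at least $(r+1)/2>1$. We use the triangle $v_1,v_3,v_4$ or the triangle $v_3,v_1,v_2$ accordingly.

Suppose now that $H$ is not a polygon. By Proposition~\ref{prop:semicontinuity}(1), $X$ is connected. By Theorem~\ref{thm:known}(1), so is the graph of neighbors on $H$. Hence there are distinct $u_1,u_2\in H$ that are not neighbors and have a common neighbor $w\in H$. Write $u_i=I_i\cdot w$. Neither of $I_1,I_2$ contains the other. Put $w'\coloneqq(I_1\cap I_2)\cdot w$, meaning $w$ if the intersection is empty. Then $u_1=(I_1-I_2)\cdot w'$ and $u_2=(I_2-I_1)\cdot w'$. Put
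\[
U_i\coloneqq\ker\varphi^{w'}_{u_i}=\im\varphi^{u_i}_{w'}.
\]
By (N3), $U_1\cap U_2=0$. We may thus assume that $\dim U_1\leq(r+1)/2$.

Choose $v\in H$ such that $\varphi^v_{w'}$ is bijective. The map $\varphi^w_{u_i}$ is nonzero and factors through $\varphi^{w'}_{u_i}$. So $U_i\neq V_{w'}$, whence $v\neq u_i$. Then $\varphi^{w'}_{u_1}\varphi^v_{w'}$ is not bijective by \eqref{eq:minimal}, so $U_1\neq0$. Put
\[
\alpha\coloneqq(\varphi^v_{w'})^{-1}\varphi^{u_1}_{w'},\qquad\psi\coloneqq\varphi^{w'}_{u_2}\varphi^v_{w'} .
\]
Both maps preserve every subrepresentation by lines. We have $\psi\alpha\neq0$, because $U_1\not\subseteq U_2$, and $\dim\ker\alpha\geq(r+1)/2>1$. So Lemma~\ref{lem:extra} applies to $u_1,v,u_2$.
\end{proof}

\subsection{Betti numbers and the tiling}

The tiling attached to a net in \cite{EL} consists of the base polytopes, for $v\in H$, of the polymatroids $I\mapsto\operatorname{codim}\bigcap_{u\in I}\ker\varphi^v_u$. We give nets with the same tiling and different Betti numbers.

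\begin{example}\label{ex:tiling}
Let $r=5$ and $V\coloneqq\bk^3\oplus\bk^3$. Let $\phi$ be a diagonal $3\times3$ matrix with entries $\phi_1,\phi_2,\phi_3\notin\{0,1\}$. Let $\pi_1,\dots,\pi_4\colon V\to\bk^3$ take $(x,y)$ to $x$, $y$, $x+y$ and $x+\phi y$, respectively. Their kernels $U_i$ are pairwise complementary. So the lattices
\[
\Lambda_0\coloneqq V\otimes R,\qquad\Lambda_i\coloneqq U_i\otimes R+t\Lambda_0\quad(i=1,\dots,4)
\]
form a convex family. The net of Lemma~\ref{lem:lattices} has $V_0=V$ and $V_i=U_i\oplus\bk^3$. Its maps are $\varphi^0_i(s)=(0,\pi_is)$, $\varphi^i_0(s,z)=s$ and $\varphi^i_j=\varphi^0_j\varphi^i_0$ for $i\neq j$. The dimensions of the intersections of their kernels do not depend on $\phi$, so neither does the tiling. Let $X_\phi$ be the linked projective space, and $\Bn\coloneqq(0,1,1,1,1)$. We claim that, for $\phi$ scalar, $I(X_\phi)$ has at least three more minimal generators of degree $\Bn$ than for $\phi$ general.

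Scaling the summands $U_i\subseteq V_i$ preserves each component of $X_\phi$. So $I(X_\phi)$ has an extra grading, in which the coordinates on these summands have weight $1$ and the others weight $0$. By Theorem~\ref{thm:known}(1), each $I(X_\phi)_p$ is the kernel of a linear map depending algebraically on $\phi$. Its dimension is constant. So its weight spaces form vector bundles, and in each weight the number of minimal generators of degree $\Bn$ is upper semicontinuous in $\phi$. It thus suffices to prove the claim in weight $0$.

Let $z_i=(z_{i,1},z_{i,2},z_{i,3})$ be the coordinates on $\bk^3\subseteq V_i$. A multihomogeneous form $F(z_1,\dots,z_4)$ vanishes on the component indexed by $0$ if and only if $F(\pi_1s,\dots,\pi_4s)=0$ for all $s\in V$. It then vanishes on the component indexed by $i$ as well: take $s=s_0+\varepsilon s_1$ with $s_0\in U_i$, divide by a power of $\varepsilon$, and let $\varepsilon\to0$.

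Any three of the $\pi_i$ identify $V$ with the solutions of one linear relation among three vectors. So the image of $\BP(V)$ in the three corresponding planes is dense in the irreducible hypersurface given by one of
\begin{align*}
G_1&\coloneqq\det\bigl((\phi-1)z_2,\,z_3,\,z_4\bigr), & G_2&\coloneqq\det\bigl((\phi-1)z_1,\,\phi z_3,\,z_4\bigr),\\
G_3&\coloneqq\det(z_1,\,\phi z_2,\,z_4), & G_4&\coloneqq\det(z_1,\,z_2,\,z_3).
\end{align*}
Hence, in weight $0$, the number of minimal generators of degree $\Bn$ is a constant plus the dimension of the space of linear relations among the twelve forms $z_{i,l}G_i$.

If $\phi$ is scalar, the $G_i$ are multiples of the maximal minors of $(z_1,\dots,z_4)$, and Cramer's rule gives three independent relations. Suppose instead that the $\phi_l$ are distinct. Grading by the second index of the variables, we need only consider relations with a fixed $l$, say $\sum_i\lambda_iz_{i,1}G_i=0$. The coefficient of $z_{3,1}z_{4,1}$ is
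\[
\lambda_4(z_{1,2}z_{2,3}-z_{1,3}z_{2,2})+\lambda_3(\phi_3z_{1,2}z_{2,3}-\phi_2z_{1,3}z_{2,2}).
\]
As $\phi_2\neq\phi_3$, we get $\lambda_3=\lambda_4=0$. Then $\lambda_1=\lambda_2=0$ by unique factorization. So there are no relations, and the claim follows.
\end{example}

\end{document}
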